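\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
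\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{Critical loci for $G$-Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Hitchin system of a complex semisimple group $G$, on a curve $\Sigma$ of genus $g\ge 2$, is well understood where its fibres are smooth. The mildest failure of smoothness occurs at a {\it nondegenerate} critical point. By a theorem of Vey and Ito \cite{Vey},\cite{Ito}, a holomorphic integrable system near such a point is the product of a regular system with $d$ copies of the function $uv$ on $\C^2$. The nondegenerate points of corank $d$ form a symplectic submanifold $\cC_d^0$ of codimension $2d$, which is again an integrable system.

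For $SL(2,\C)$ these points were found by Hitchin \cite{Hit3}. The corank is the number of zeros of the Higgs field, and nondegeneracy means that the zeros are simple with semisimple derivative. Then $d\le 2g-2$, and the fibres of the subsystem are Prym varieties. Here we solve the same problem for every semisimple group and every stable Higgs bundle, with no assumption on the spectral curve.

Near a point of $\Sigma$ a Higgs field can be conjugated into the centralizer of the semisimple part of its value. It then has one component in each simple factor of that centralizer. Our main result, Theorem \ref{main}, is that a Higgs bundle is nondegenerate if and only if each component which is not regular at the point lies in a factor $\lie{sl}(n,\C)$ and has a spectral curve with an ordinary double point there. The corank is the number of such components. Thus, even for an exceptional group, all nondegenerate singularities are of type $A$.

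We also determine the general fibres of the subsystems, which are isogenous to generalized Prym varieties of normalized cameral curves (Theorem \ref{prym}), and the exact range of $d$. If $G$ has $\nu$ positive roots then, for every curve and every topological type, $\cC_d^0$ is nonempty precisely for $0\le d\le \nu(2g-2)$ (Theorem \ref{range}).

Besides \cite{Hit3}, the closest earlier result is due to Izosimov \cite{Iz}. For systems of polynomial matrices he proves that a nodal spectral curve makes all singular points of the fibre nondegenerate, and he suggests that this holds more widely. Hitchin returned to the subsystems given by singular spectral curves in \cite{Hit4}, and He, Horn and Li \cite{HHL} found the asymptotics of their metrics in rank two. Horn \cite{Horn1},\cite{Horn2} described singular fibres for $SL(2,\C)$, and those of $\lie{sl}(2)$-type for symplectic and odd orthogonal groups. For general $G$ we use the picture of regular centralizers and cameral curves from \cite{DG},\cite{Ngo}, and the duality between the derivative of the Hitchin map and the commuting flows, which is proved for all reductive groups in \cite{CHM}.

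The idea of localizing the critical Hamiltonians at points of $\Sigma$ is taken from \cite{Hit3}. In general it turns their linearization into the adjoint action of the centralizer of the Higgs field on a module of finite length. Nondegeneracy restricts the weights of this action so severely that only two families of simple Lie algebras survive, and the degrees of the invariant polynomials eliminate one of them.

The second part of the paper concerns the hyperk\"ahler metric. In rank two Hitchin showed that $\cC^0_{2g-2}$ is a hyperk\"ahler submanifold and that, for $g>2$ and odd degree, $\cC^0_1$ is not. We prove that the extreme locus is flat and hyperk\"ahler for every $G$; for related branes in the case of $GL(n,\C)$ see \cite{FGOP}. In rank two we then settle the question for all $d$, $g$ and degrees (Theorem \ref{hk}). No intermediate locus has a hyperk\"ahler component, with one exception, which occurs in genus $2$ and odd degree. For larger groups we leave the intermediate loci undecided.

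\section{A local example}\label{example}

Two examples show what to expect. For $n\ge 3$ let $\psi(z)$ be the companion matrix of $y^{n-1}-z$ and put $\varphi=\diag(\psi,0)\in\lie{sl}(n,\C)$. The spectral curve $y(y^{n-1}-z)=0$ has a node at the origin, and $\varphi(0)$ is a nonzero nilpotent with Jordan blocks of sizes $n-1$ and $1$. On each off-diagonal block the determinant of $\ad\varphi$ has a simple zero. Hence the cokernel of $\ad\varphi$ has a two-dimensional torsion submodule, on which the diagonal matrices commuting with $\varphi$ act with opposite weights. This will be the plane $\C^2$ with its function $uv$.

Now take $\lie{sp}(4,\C)$ and
$$\varphi=\diag(\psi,-\psi^T),\qquad \psi=\begin{pmatrix} z& z\\ 1&0\end{pmatrix}.$$
At $z=0$ the situation looks the same: $\varphi(0)$ is subregular, and is regular in a Levi subalgebra. But an off-diagonal block is now $S^2\C^2$ or its dual, and the determinant of $\ad\varphi$ there is $\pm4\tr\psi\det\psi$. This has a double zero, and no choice of $\psi$ with $\psi(0)$ nilpotent can make it simple. Each weight is repeated, and the critical point will be degenerate.

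\section{The Higgs bundle system}

\subsection{The critical locus}

Let $G$ be a connected complex semisimple group, with Lie algebra $\lie g$ of rank $\ell$, Cartan subalgebra $\lie t$, Weyl group $W$ and $\nu$ positive roots. (For a reductive group the centre only adds a local factor without critical points.) Choose generators $p_1,\dots,p_\ell$ of the invariant polynomials, of degrees $k_i$, so that $\sum(k_i-1)=\nu$. An element is {\it regular} if its centralizer has dimension $\ell$. It need not be semisimple. The gradients $\nabla p_i(X)$ for the Killing form commute with $X$, and by \cite{Kos} they are linearly independent exactly when $X$ is regular. They are then a basis of its centralizer.

Let $\cM$ be the moduli space of stable $G$-Higgs bundles $(P,\Phi)$ of a fixed topological type. Stability is equivalent to the existence of a solution of Hitchin's equations together with the absence of infinitesimal automorphisms \cite{Hit1},\cite{Sim}. In particular $(\ad P,\ad\Phi)$ is polystable of degree zero. The space $\cM$ is a symplectic orbifold of dimension $2m$, where $m=(g-1)\dim G$, and local statements refer to its orbifold charts. The integrable system \cite{Hit2} is
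$$F=(p_1(\Phi),\dots,p_\ell(\Phi)):\cM\rightarrow \cB=\bigoplus_i H^0(\Sigma,K^{k_i}).$$
We write $\cC_d$ for the set where $DF$ has rank $m-d$.

Let $\cZ$ and $\cQ$ be the kernel and cokernel sheaves of $\ad\Phi:\ad P\rightarrow \ad P\otimes K$. Stability gives $H^0(\cZ)=0$. A tangent vector is a pair $(\dot A,\dot\Phi)$ with $\bar\partial_A\dot\Phi+[\dot A,\Phi]=0$, modulo the pairs $(\bar\partial_A\xi,[\Phi,\xi])$, and there is an exact sequence \cite{Bis},\cite{Hit3}
\begin{equation}\label{tangent}
0\rightarrow H^1(\cZ)\rightarrow T_{(P,\Phi)}\cM\rightarrow H^0(\cQ)\rightarrow 0.
\end{equation}
On an open set where $\dot A=0$, the image in $H^0(\cQ)$ is the class of the holomorphic section $\dot\Phi$.

Put $\cJ=\bigoplus K^{1-k_i}$, so that $H^1(\cJ)=\cB^*$ is the space of linear Hamiltonians. The gradients define a homomorphism
$$\gamma=\gamma_\Phi:\cJ\rightarrow\cZ,\qquad \gamma(\beta)=\sum\beta_i\nabla p_i(\Phi).$$
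If $\beta\in\Omega^{01}(\cJ)$ represents $a\in H^1(\cJ)$, the corresponding function is $\int\sum\beta_ip_i(\Phi)$. Its Hamiltonian vector field is $X_a=(\gamma(\beta),0)$, with flow
\begin{equation}\label{flow}
(\bar\partial_A,\Phi)\mapsto(\bar\partial_A+t\gamma(\beta),\Phi).
\end{equation}
If $X$ lies in a parabolic subalgebra then so do the $\nabla p_i(X)$. So the flow preserves $\Phi$-invariant reductions and their degrees, hence stability, and the vector group $H^1(\cJ)$ acts on $\cM$.

The following is a formal consequence of these known facts.

\begin{prp}\label{corank}
The corank of $DF$ at $(P,\Phi)$ is
$$d=h^1(\ker\gamma)+h^0(\cZ/\im\gamma).$$
It is zero if and only if $\Phi$ is regular everywhere. If $\Phi$ is generically regular then $d=\nu(2g-2)+\deg\cZ\le\nu(2g-2)$.
\end{prp}
\begin{prf}
By (\ref{tangent}), $d$ is the dimension of the kernel of $H^1(\cJ)\rightarrow H^1(\cZ)$. Since $H^0(\cZ)=0$, the map $H^1(\cJ)\rightarrow H^1(\im\gamma)$ is surjective with kernel $H^1(\ker\gamma)$, and $H^1(\im\gamma)\rightarrow H^1(\cZ)$ has kernel $H^0(\cZ/\im\gamma)$. This gives the formula.

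If $\Phi$ is nowhere regular then $\ker\gamma$ is a nonzero subsheaf of a sum of negative line bundles, so $h^1(\ker\gamma)>0$ by Riemann--Roch. Otherwise $\gamma$ is injective, and $\cZ/\cJ$ is a torsion sheaf supported exactly where $\Phi$ is not regular. Its length is $\deg\cZ+\nu(2g-2)$, and $\deg\cZ\le0$ by semistability.
\end{prf}

\subsection{Critical Hamiltonians}

At a point of $\cC_d$ let $E$ be the span of the $X_a$. Its symplectic orthogonal is $E^\perp=\ker DF$, and $E^\perp/E$ is a symplectic space of dimension $2d$. The $X_a$ which vanish at the point form a space of dimension $d$, and their linearizations act on $E^\perp/E$.

\begin{definition}
The point is {\it nondegenerate} if these linearizations span a Cartan subalgebra of $\lie{sp}(E^\perp/E)$. We write $\cC_d^0$ for the set of nondegenerate points of $\cC_d$.
\end{definition}

The theorem of Vey and Ito (\cite{Vey},\cite{Ito}; see also \cite[\S2.1]{Iz}) provides Darboux coordinates at such a point, and coordinates on the base, in which
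\begin{equation}\label{normal}
F=(u_1v_1,\dots,u_dv_d,v_{d+1},\dots,v_m).
\end{equation}
So $\cC_d^0$ is open in $\cC_d$ and is a symplectic submanifold of codimension $2d$. On it $F$ has constant rank $m-d$, with fibres tangent to $E$. Moreover $\cC^0_d$ lies in the closure of $\cC^0_{d'}$ for each $d'\le d$.

We compute linearizations on the space of pairs $(\bar\partial_A,\Phi)$. If $X_a$ minus an infinitesimal gauge transformation vanishes at a given pair, then its flow fixes that pair and covers the flow of $X_a$ on $\cM$. Its derivative therefore induces the linearization of $X_a$.

\begin{prp}\label{nowhere}
If $\Phi$ is nowhere regular then $(P,\Phi)$ is degenerate.
\end{prp}
\begin{prf}
Take $0\ne a\in H^1(\ker\gamma)\subset H^1(\cJ)$, represented by $\beta$ with $\gamma_\Phi(\beta)=0$. The vector field $(\gamma(\beta),0)$ vanishes at the given pair. Its derivative has the form $(\dot A,\dot\Phi)\mapsto(\dot\gamma(\beta),0)$, where $\dot\gamma$ depends only on $\dot\Phi$, and so has square zero. At a nondegenerate point every nonzero critical Hamiltonian acts as a nonzero semisimple element.
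\end{prf}

Suppose now that $\Phi$ is generically regular, and let $\cT\subset\cQ$ be the torsion subsheaf. It is supported at the finitely many non-regular points. The stalk $\cZ_x$ acts on $\cT_x$ by the adjoint action.

\begin{prp}\label{action}
There is an isomorphism $E^\perp/E\cong\bigoplus_x\cT_x$ under which the linearizations of the critical Hamiltonians form the image of $\bigoplus_x\cZ_x$, each stalk acting on its own summand.
\end{prp}
\begin{prf}
As $\cZ/\cJ$ is torsion, $E=H^1(\cZ)$. The derivative $DF$ pairs $\dot\Phi$ with the $\nabla p_i(\Phi)$, and so is induced by a map of sheaves $\cQ\rightarrow\cJ^*\otimes K$. This is generically an isomorphism, hence has kernel $\cT$, and (\ref{tangent}) gives $E^\perp/E=H^0(\cT)$.

The critical Hamiltonians are the coboundaries of sections of $\cZ/\cJ$. Let $\sigma$ be a section of $\cZ$ on a disc about $x$ which contains no other non-regular point. Then $\sigma=\gamma(\alpha)$ where $\alpha$ has a pole only at $x$. If $\rho$ is a bump function equal to $1$ near $x$, the coboundary $a$ of $\sigma$ is represented by $\beta=\alpha\,\bar\partial\rho$, and $\gamma(\beta)=\bar\partial_A(\rho\sigma)$. So at the given pair $X_a$ equals the infinitesimal gauge transformation defined by $\rho\sigma$. The derivative of their difference is
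$$(\dot A,\dot\Phi)\mapsto(\dot\gamma(\beta)+[\rho\sigma,\dot A],\ [\rho\sigma,\dot\Phi]).$$
Choose a representative with $\dot A=0$ near the non-regular points. The first component of the image also vanishes near them. The second is $[\sigma,\dot\Phi]$ near $x$ and zero near the others.
\end{prf}

\subsection{Nondegeneracy}

Since $\cT_x$ has finite length we may pass to formal power series, and write $\Phi=\varphi(z)dz$ with $\varphi\in\lie g[[z]]$. We need a standard reduction.

\begin{lemma}\label{split}
Let $\xi\in\lie g[[z]]$ and let $\lie m$ be the centralizer of the semisimple part of $\xi(0)$. After conjugation by an element of $G[[z]]$ equal to $1$ at $z=0$, we have $\xi\in\lie m[[z]]$. Then $\ad\xi$ is invertible on $\lie m^\perp[[z]]$, and the centralizer of $\xi$ lies in $\lie m[[z]]$.
\end{lemma}
\begin{prf}
The map $\ad\xi(0)$ is invertible on $\lie m^\perp$. Conjugation by $\exp(z^k\eta)$ leaves the terms of order less than $k$ alone and adds $[\eta,\xi(0)]$ to the coefficient of $z^k$. So the components in $\lie m^\perp$ can be removed one order at a time. The other statements follow.
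\end{prf}

Apply this to $\varphi$, and let $\varphi_j$ be its projections to the simple ideals $\lie m_j$ of $\lie m$. We call these the {\it local components} of $\Phi$ at $x$. Each $\varphi_j(0)$ is nilpotent.

\begin{thm}\label{main}
A stable $G$-Higgs bundle is nondegenerate if and only if, at every point of $\Sigma$, each local component $\varphi_j$ satisfies one of the following:
\begin{enumerate}
\item[{\rm (i)}] $\varphi_j(0)$ is regular in $\lie m_j$;
\item[{\rm (ii)}] $\varphi_j(0)$ is not regular, $\lie m_j\cong\lie{sl}(n,\C)$ for some $n\ge2$, and the curve $\det(y-\varphi_j(z))=0$ has an ordinary double point at the origin.
\end{enumerate}
The corank is then the total number of local components of type {\rm (ii)}.
\end{thm}

For a generically regular $\varphi\in\lie g[[z]]$ write $Z$ for its centralizer, $Q$ for the cokernel of $\ad\varphi$, and $T$ for the torsion submodule of $Q$. Call $\varphi$ {\it nondegenerate of corank $r$} if $T$ is a sum of $2r$ lines on which $Z$ acts with weights $\pm\epsilon_1,\dots,\pm\epsilon_r$, the $\epsilon_i$ being linearly independent. This condition on the weights is the one which characterizes a Cartan subalgebra of $\lie{sp}(2r,\C)$. The heart of the theorem is the next lemma.

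\begin{lemma}\label{simple}
Let $\lie g$ be simple and $\varphi$ generically regular, with $e=\varphi(0)$ nilpotent and not regular. Then $\varphi$ is nondegenerate if and only if $\lie g\cong\lie{sl}(n,\C)$ and $\det(y-\varphi(z))=0$ has an ordinary double point at the origin. In that case its corank is $1$.
\end{lemma}
\begin{prf}
Suppose first that $\varphi$ is nondegenerate of corank $r$.

\smallskip
\noindent 1. {\it The weights.} The quotient $Q/T$ is free of rank $\ell$, and is dual to $Z$ by the Killing form. Since $Z$ is abelian it acts trivially on $Q/T$. Multiplication by $z$ is nilpotent on $T$ and commutes with $Z$, whose weights are distinct, so $zT=0$. Hence there is an exact sequence of $Z$-modules
$$0\rightarrow T\rightarrow\lie g/[e,\lie g]\rightarrow\C^\ell\rightarrow0,$$
and $r\ge1$ because $e$ is not regular.

Choose $\sigma\in Z$ so that the numbers $\mu_i=\epsilon_i(\sigma)$ are linearly independent over $\Q$. Let $\lie g_\mu$ be the eigenspaces of the semisimple part of $\sigma(0)$. On each of them $\ad e$ acts nilpotently, and so has nonzero cokernel. The eigenvalues are therefore just $0$ and the $\pm\mu_i$. It follows that $\lie g_{\pm\mu_1}$ are abelian and commute with $\lie g_{\pm\mu_j}$ for $j\ne1$. Thus
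$$\lie g_{\mu_1}+\lie g_{-\mu_1}+[\lie g_{\mu_1},\lie g_{-\mu_1}]$$
is an ideal. As $\lie g$ is simple, $r=1$, and we have a grading $\lie g=\lie n^-\oplus\lie l\oplus\lie n$ with degrees $-1,0,1$.

\smallskip
\noindent 2. {\it An invariant polynomial.} By Lemma \ref{split} applied to $\sigma$ we may assume that both $\sigma$ and $\varphi$ lie in $\lie l[[z]]$. The cokernels of $\ad\varphi$ on $\lie n[[z]]$ and $\lie n^-[[z]]$ are nonzero direct summands of $Q$. They lie in $T$, since $\sigma$ is invertible on them and kills $Q/T$. So each has length one. In other words, if
$$q(X)=\det(\ad X|_{\lie n})\qquad (X\in\lie l),$$
then $q(\varphi(z))$ has a simple zero.

Now $q$ is an invariant polynomial on $\lie l$ of degree $\dim\lie n$, and every basic invariant of $\lie l$ vanishes at $e$. If $\dim\lie n$ exceeded all their degrees, $q$ would be a sum of products of at least two of them, and $q(\varphi(z))$ would be divisible by $z^2$. The largest degree is $H'+1$, where $H'$ is the greatest height of a root of $\lie l$, or $0$ if $\lie l$ is abelian. Hence
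\begin{equation}\label{height}
\dim\lie n\le H'+1.
\end{equation}

\smallskip
\noindent 3. {\it The root system.} Choose simple roots of non-negative degree, and let $\theta$ be the highest root, of height $H$. Since $\theta$ has degree $1$, exactly one simple root $\alpha$ has degree $1$, and its coefficient in $\theta$ is $1$. We can pass from $\alpha$ to $\theta$ through roots by adding one simple root at a time. This gives $H$ roots of $\lie n$, so $H'\ge H-1$ by (\ref{height}).

If $H=1$ then $\lie g=\lie{sl}(2,\C)$. Otherwise $\lie l$ has a root of height $H-1$, which can only be $\theta-\alpha$. Then $\langle\alpha,\theta^\vee\rangle=1$. But $\langle\theta,\theta^\vee\rangle=2$ and $\alpha$ occurs once in $\theta$, so a second simple root is not orthogonal to $\theta$. The extended Dynkin diagram therefore contains a cycle. Hence $\lie g=\lie{sl}(n,\C)$ and $\alpha$ is an end of its Dynkin diagram.

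In either case $\varphi=\diag(\psi,\mu)$ with blocks of sizes $n-1$ and $1$, and $q(\varphi)=\pm\det(\mu-\psi)$. The curve is the union of $y=\mu(z)$ and $\det(y-\psi(z))=0$. These have intersection multiplicity one at the origin, which is thus an ordinary double point.

\smallskip
\noindent 4. {\it The converse.} Suppose the curve has an ordinary double point, with complete local ring $R$. Letting $y$ act as $\varphi$ makes $\C[[z]]^n$ a torsion-free $R$-module of rank one on each branch. Such a module is isomorphic to $R$ or to its normalization. In the first case $e$ would have a cyclic vector and be regular, so we are in the second.

One branch is transverse to $z=0$, say $y=\mu(z)$. So $\varphi$ is conjugate to $\diag(\psi,\mu)$, where $\psi(0)$ has a cyclic vector and $\det(\mu-\psi)$ has a simple zero. On the diagonal blocks $\ad\varphi$ has constant rank, so $T$ consists of two lines, one from each off-diagonal block. An element of $Z$ has the form $\diag(\sum u_i(z)\psi^i,v(z))$ and acts on these lines by $\pm(u_0(0)-v(0))$. This is a nonzero linear form on $Z$.
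\end{prf}

\noindent{\bf Proof of Theorem \ref{main}:}
Under (i) or (ii) each $\varphi_j$ is generically regular, and hence so is $\Phi$. By Proposition \ref{nowhere} the same is true at a nondegenerate point. We may therefore assume that $\Phi$ is generically regular.

By Proposition \ref{action} and Lemma \ref{split}, $E^\perp/E$ is the direct sum of the modules $T(\varphi_j)$ over all points and all local components. The critical Hamiltonians act through the direct sum of the centralizers $Z(\varphi_j)$, each on its own summand. A nonzero weight and its negative can only occur in the same summand. So the image is a Cartan subalgebra if and only if each $\varphi_j$ is nondegenerate, and then the coranks add. If $\varphi_j(0)$ is regular then $T(\varphi_j)=0$. Otherwise Lemma \ref{simple} applies. \hfill$\Box$

\begin{rmk}
For $SL(n,\C)$ the local components are the trace-free parts of $\Phi$ on its generalized eigenspaces. Such a component is regular exactly when the spectral sheaf is invertible at the corresponding point of the spectral curve. So a stable Higgs bundle is nondegenerate if and only if its spectral sheaf is invertible away from the nodes, and $d$ counts the nodes where it is not invertible. Elsewhere the curve may have any singularities, and it need not be reduced. For $n=2$ this is the criterion of \cite{Hit3}.
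\end{rmk}

\subsection{$\cC_d^0$ as an integrable system}

The cameral curve of $b\in\cB$ is defined in $\lie t\otimes K$ by the equations $p_i(\lambda)=b_i$. Let $\pi:\tilde\Sigma\rightarrow\Sigma$ be the normalization of the underlying reduced curve. It may be disconnected. The group $W$ acts on it, and $\lambda$ is an invariant $\lie t$-valued $1$-form. With $\Lambda\subset\lie t$ the kernel of the exponential map, set
$$\tilde\cZ=(\pi_*\OO\otimes\lie t)^W,\qquad \Prym(\tilde\Sigma)=H^1(\tilde\Sigma,\OO\otimes\lie t)^W/H^1(\tilde\Sigma,\Lambda)^W.$$
The latter is an abelian variety. Its tangent space is $H^1(\Sigma,\tilde\cZ)$, which is dual to the space of invariant holomorphic $\lie t$-valued $1$-forms on $\tilde\Sigma$. The comparison of $\cZ$ with $\tilde\cZ$ below follows Ng\^o's use of the N\'eron model in \cite{Ngo}.

\begin{thm}\label{prym}
At each point of a dense open subset of $\cC_d^0$ the cameral curve is reduced, and there is an inclusion $\cZ\subset\tilde\cZ$ which is an isomorphism on $H^1$. The connected fibre of $F|_{\cC_d^0}$ through the point is an orbit of $H^1(\cJ)$, and is an abelian variety of dimension $m-d$ isogenous to $\Prym(\tilde\Sigma)$.
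\end{thm}
\begin{prf}
1. Locally $F$ maps $\cC_d^0$ submersively onto a manifold $B\subset\cB$ of dimension $m-d$. Over a dense open subset of $B$ the curves $\tilde\Sigma$ form a smooth family, and $\lambda$ is a holomorphic $1$-form on its total space. We work over this subset.

Lift a tangent vector $\dot b$ of $B$ locally to a vector field $v$ along $\tilde\Sigma$. The restriction $\dot\lambda$ of $i_vd\lambda$ to $\tilde\Sigma$ does not depend on the lift, so it is an invariant holomorphic $1$-form. Where $\pi$ is unramified it is the derivative of $\lambda$ with the point of $\Sigma$ held fixed. Differentiating $b_i=p_i(\lambda)$ shows that $\dot\lambda$ determines $\dot b$. Therefore
\begin{equation}\label{ineq}
h^1(\cZ)=m-d\le h^1(\tilde\cZ).
\end{equation}

2. Let $x\in\Sigma$ be a general point and $\tilde x$ a point above it. Choose a frame in which the semisimple part of $\Phi(x)$ is $\lambda(\tilde x)$. This frame is unique up to the connected Levi subgroup centralizing $\lambda(\tilde x)$. As $\Phi(x)$ is regular, the fibre of $\cZ$ is the direct sum of the centre of the Levi subalgebra and a space of nilpotent elements. That centre is the fibre of $\tilde\cZ$.

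So taking semisimple parts defines, off a finite set, a surjection $\kappa:\cZ\rightarrow\tilde\cZ$. Since $p_i(\kappa\sigma)=p_i(\sigma)$, the function $\kappa\sigma$ is bounded and $\kappa$ extends to all of $\Sigma$. Its cokernel is torsion, so it is surjective on $H^1$. By (\ref{ineq}) it is an isomorphism on $H^1$.

\smallskip
3. Let $\cU=\ker\kappa$. The map $H^1(\cU)\rightarrow H^1(\cZ)$ is zero, so the coboundary $H^0(\cZ/\cU)\rightarrow H^1(\cU)$ is surjective. A section of $\cZ/\cU\subset\tilde\cZ$ is a locally constant function on $\tilde\Sigma$. For a local lift $\sigma$ of it to $\cZ$, the characteristic polynomial of $\ad\sigma$ is therefore constant. The semisimple part of $\ad\sigma$ is then a fixed polynomial in $\ad\sigma$, so the semisimple part of $\sigma$ is holomorphic. It does not depend on the lift, and hence gives a global lift.

Thus $H^1(\cU)=0$. But $\deg\cU\le0$ by semistability, and Riemann--Roch gives $h^1(\cU)\ge(g-1)\rk\cU$. So $\cU=0$. This means that $\Phi$ is generically regular semisimple and the cameral curve is reduced.

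\smallskip
4. The orbit of $(P,\Phi)$ is the quotient of $E=H^1(\cZ)$ by a discrete subgroup. In \v Cech terms, a cocycle $\sigma_{ij}$ acts by regluing $(P,\Phi)$ with the automorphisms $\exp\sigma_{ij}$. The sections of $\Lambda_0=\cZ\cap(\pi_*\Lambda)^W$ exponentiate to the identity, so the discrete subgroup contains the image of $H^1(\Sigma,\Lambda_0)$.

The quotient $(\pi_*\Lambda)^W/\Lambda_0$ has finite support. Hence $H^1(\Sigma,\Lambda_0)$ maps onto a subgroup of finite index in $H^1(\tilde\Sigma,\Lambda)^W$. It follows that the orbit is a compact torus isogenous to $\Prym(\tilde\Sigma)$. It is open in the fibre of $F|_{\cC^0_d}$, both having tangent space $E$, and so is a connected component.
\end{prf}

\section{Geometry of the critical loci}

\subsection{The extreme case $d=\nu(2g-2)$}

We show that the bound in Proposition \ref{corank} is attained by nondegenerate points. Hyperelliptic curves need a little care, and we write $x\mapsto\bar x$ for the hyperelliptic involution.

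\begin{lemma}\label{torsion}
If $U$ is a line bundle of order $2$, the general section of $KU$ has simple zeros. For each $h\ge3$ there is a line bundle $U$ of order $h$ such that $KU$ and $KU^{-1}$ have no common base point.
\end{lemma}
\begin{prf}
For the first claim, by Bertini's theorem we need only exclude a multiple base point $x$. By Riemann--Roch this would give $h^0(U^{-1}(2x))=2$, so $\Sigma$ is hyperelliptic and $U\cong\OO(x-\bar x)$. Then $2x\sim2\bar x$, which forces $x=\bar x$ and $U$ trivial.

For nontrivial $U$ of degree zero, $x$ is a base point of $KU$ if and only if $U\cong\OO(x-y)$ for some $y$. If it is also a base point of $KU^{-1}$ then $2x\sim y+y'$ with $y\neq x$, so $\Sigma$ is hyperelliptic and $x=\bar x$. Call a bundle of order $h\geq 3$ {\it bad} if it has the form $\OO(x-y)$ with $x=\bar x$. Then $y\ne\bar y$, and $U^2\cong\OO(\bar y-y)$ determines $y$.

Suppose $U$ is bad. If $h$ is even, at least $2^{2g}-1$ square roots of $U^2$ have order $h$, and at most $2g+2$ of them are bad. If $h$ is odd, $U^2$ has order $h$ and is not bad. Indeed otherwise $\bar y+y'\sim x'+y$ with $x'=\bar x'$. The divisor $x'+y$ does not move, so $\bar y$ equals $x'$ or $y$, which is false.
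\end{prf}

\begin{thm}\label{range}
For every $\Sigma$, $G$ and topological type, $\cC_d^0$ is nonempty if and only if $0\le d\le\nu(2g-2)$.
\end{thm}
\begin{prf}
The upper bound follows from Propositions \ref{corank} and \ref{nowhere}. By the normal form (\ref{normal}) it is enough to find one nondegenerate point with $d=\nu(2g-2)$. We may assume $G$ is simple and adjoint, since in general $\cM$ is a finite orbifold covering of a product of such moduli spaces.

Let $c\in W$ be a Coxeter element, of order $h$, and put $\omega=e^{2\pi i/h}$. The eigenvalues of $c$ are the $\omega^{k_i-1}$. None equals $1$, they include $\omega^{\pm1}$, and no root vanishes on an eigenvector for $\omega^{\pm1}$ \cite[V.6]{Bou}. Take $U$ of order $h$ as in Lemma \ref{torsion}. Its holonomy is a surjection $\pi_1(\Sigma)\rightarrow\Z/h$, and we can choose standard generators $a_i,b_i$ so that $a_1$ maps to $1$ and the others to $0$.

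The topological type is a central element $\zeta$ of the simply connected compact form. In that group choose a representative $w$ of $c$. Since $c-1$ is invertible, there is an element $t$ of the maximal torus with $wtw^{-1}t^{-1}=\zeta$. Sending $a_1$ to $w$, $b_1$ to $t$ and the other generators to $1$ defines a flat unitary $G$-bundle $P$ of the required type. Its adjoint bundle contains a flat bundle of Cartan subalgebras
$$\lie t_P=\bigoplus_iU^{k_i-1}.$$

Let $\Phi$ be a general section of $\lie t_P\otimes K$. On the unramified cover $\Sigma'$ defined by $U$ it is a $\lie t$-valued $1$-form. We claim that each $\alpha(\Phi)$, for $\alpha$ a root, has simple zeros, and that non-proportional roots have no common zero. For $h=2$ there is one positive root and this is Lemma \ref{torsion}.

For $h\ge3$, the sections of $KU$ and $KU^{-1}$ show that the linear system of forms $\alpha(\Phi)$ has no base point. So its general member has simple zeros. Every summand of $\lie t_P\otimes K$ has a nonzero section, so this bundle is generically generated by sections. The vanishing of $\alpha(\Phi)$ and $\beta(\Phi)$ at a given point of $\Sigma'$ thus imposes two conditions on $\Phi$ at all but finitely many points, and at least one condition at every point. This proves the claim.

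Now $\cZ=\lie t_P$ has no sections, and the connection is flat with $[\Phi,\Phi^*]=0$. So $(P,\Phi)$ is stable. At a zero of $\alpha(\Phi)$ the only local component lies in $\lie{sl}(2,\C)$, and is diagonal with a simple zero. By Theorem \ref{main} the point is nondegenerate, and $d=\nu(2g-2)$ because $\deg\cZ=0$.
\end{prf}

\begin{prp}\label{flat}
For $d=\nu(2g-2)$ every Higgs bundle in $\cC_d^0$ reduces to the normalizer of a maximal torus, and $\cC_d^0$ is a flat hyperk\"ahler submanifold of dimension $2\ell(g-1)$.
\end{prp}
\begin{prf}
Here $\cZ$ is an $\ad\Phi$-invariant subbundle of degree zero. By the Chern--Weil formula \cite{Sim} it is parallel for the unitary connection solving Hitchin's equations, and its Hermitian complement is also $\ad\Phi$-invariant. So $\ad\Phi^*$ preserves $\cZ$ and acts on it as the adjoint of zero. In particular $[\Phi,\Phi^*]=0$. The connection is then flat, $\Phi$ is semisimple, and $\cZ$ is a parallel bundle of Cartan subalgebras.

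Adding harmonic $\cZ$-valued forms to the connection and Higgs field gives an affine space of solutions. Its tangent vectors are harmonic and form a quaternionic subspace, on which the $L^2$ metric is constant. Its complex dimension is $h^1(\cZ)+h^0(\cZ\otimes K)=2\ell(g-1)=2(m-d)$. Nearby members have the same $\cZ$, hence the same corank, and so fill a neighbourhood in $\cC_d^0$.
\end{prf}

\subsection{The induced metric in rank two}

From now on $\cM$ is the manifold of stable trace-free rank $2$ Higgs bundles $(V,\Phi)$ with fixed determinant, of even or odd degree. It covers the moduli space for $PGL(2,\C)$, so the results above apply. On $\cC_d^0$ we have $\Phi=s\phi$, where $s$ is the canonical section of a reduced divisor $D$ of degree $d$, and $\phi$ is a nowhere vanishing section of $\End_0V\otimes L$ with $L=K(-D)$. Put
$$n=\deg L=2g-2-d,\qquad r=\tfrac12\tr\phi^2\in H^0(L^2).$$
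Then $\cZ\cong L^{-1}$ and $m-d=g-1+n$.

\begin{thm}\label{hk}
Let $Y$ be a connected component of $\cC_d^0$ with $d\ge1$. Then $Y$ is a hyperk\"ahler submanifold of $\cM$ if and only if either
\begin{enumerate}
\item[{\rm (a)}] $d=2g-2$, or
\item[{\rm (b)}] $g=2$, $d=1$, $\deg V$ is odd, and $D$ is a fixed Weierstrass point on $Y$.
\end{enumerate}
\end{thm}

Case (a) is in \cite{Hit3}, and also follows from Proposition \ref{flat}. Case (b) is treated in Section \ref{two}. Here we show that there are no others, so assume $1\le d\le2g-3$. The first step is a dimension count in the manner of \cite{BNR}.

\begin{lemma}\label{general}
On a dense subset of $\cC_d^0$ the bundle $V$ is stable and $H^0(\End_0V/\cZ)=0$.
\end{lemma}
\begin{prf}
Take a point as in Theorem \ref{prym}. We show that a general point of its fibre has both properties. The curve $\tilde\Sigma$ is the normalization of $y^2=r$, and $\tilde\cZ=L^{-1}(D')$, where $D'$ is the largest divisor such that $r$ vanishes on $2D'$. Since $h^1(\cZ)=h^1(\tilde\cZ)$, Riemann--Roch gives $\deg D'=h^0(\tilde\cZ)$. This is $0$ if $\tilde\Sigma$ is connected and $1$ otherwise.

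\smallskip
\noindent 1. In the connected case $r$ has simple zeros. By \cite{BNR}, $V=\pi_*\cL$, where $\Nm\cL\cong\det V\otimes L$ and $\cL$ varies in a translate of the Prym variety. This is connected, of dimension $g-1+n$. A line subbundle $M\subset V$ with $2\deg M\ge\deg V$ gives $\cL\cong\pi^*M(\Delta)$ with $\Delta$ effective of degree at most $n$. Given $\Delta$, the norm leaves finitely many choices for $M$. So the $\cL$ for which $V$ is not stable form a set of dimension at most $n$.

Let $\iota$ be the covering involution. The kernel of the surjection $\pi^*V\rightarrow\cL$ is $\iota^*\cL\otimes\pi^*L^{-1}$. Applying $\pi_*\Hom(-,\cL)$ gives
$$\End_0V/\cZ\cong\End V/\pi_*\OO\cong\pi_*\cA,\qquad\cA=\cL\otimes\iota^*\cL^{-1}\otimes\pi^*L.$$
As $\cL$ varies, $\cA$ moves in a family of dimension $g-1+n$, with $\Nm\cA\cong L^2$. The divisor of a section of $\cA$ projects to a member of $|L^2|$, and each member has finitely many lifts. The $\cA$ with a section therefore form a set of dimension at most
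$$h^0(L^2)-1\le h^0(K^2(-D))-1=g-2+n.$$

\noindent 2. In the disconnected case $L=\OO(p)$ and $r$ is the square of its canonical section. Since $\phi(p)\ne0$, the eigenspace bundles $M_\pm$ of $\phi$ generate a subsheaf of colength one, and $V/M_\pm\cong M_\mp(p)$. Stability of $(V,\Phi)$ forces $\deg M_\pm=(\deg V-1)/2$. Along the orbit of $H^1(\cJ)$ the bundle $N=M_+M_-^{-1}$ takes every value of degree zero.

A destabilizing subbundle of $V$ would map isomorphically to both $M_+(p)$ and $M_-(p)$, so $V$ is stable unless $N$ is trivial. Finally $\End_0V/\cZ$ injects into $\bigoplus_\pm\Hom(M_\pm,V/M_\pm)=N(p)\oplus N^{-1}(p)$, which has no sections for general $N$.
\end{prf}

\begin{prp}\label{necessary}
If $1\le d\le2g-3$ and $Y$ is hyperk\"ahler, then {\rm (b)} holds.
\end{prp}
\begin{prf}
1. Let $\cN$ be the moduli space of stable bundles, so that $T^*\cN$ is open in $\cM$. Take a point $(V,\Phi)$ of $Y\cap T^*\cN$. Let $S_0\subset T_V\cN$ be the projection of the tangent space of $Y$ there, and $S_1\subset T^*_V\cN$ its vertical part. The component $Y$ is invariant under scaling $\Phi$, and as $t\rightarrow0$ its tangent space at $(V,t\Phi)$ tends to $S_0\oplus S_1$.

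This limit is preserved by the complex structure $J$, which at $(V,0)$ interchanges $T_V\cN$ and $T_V^*\cN$. Hence $S_1=JS_0$, and both have dimension $g-1+n$. So the projection $Y\cap T^*\cN\rightarrow\cN$ has constant rank. Locally its image is a manifold, with tangent space $S_0$ at $V$, and consequently $S_1=JS_0$ is constant along the fibre over $V$. As $\Phi\in S_1$, this fibre is, near $\Phi$, an open subset of the linear space
$$S_1\subset H^0(\End_0V\otimes K).$$

2. Each $\Phi'\in S_1$ near $\Phi$ thus has $d$ simple zeros $x_i(\Phi')$, depending holomorphically on $\Phi'$. Differentiating $\Phi'(x_i(\Phi'))=0$ shows that the evaluation of $S_1$ at $x_i(\Phi')$ has rank at most one. If some $x_i$ were not constant, this would hold on an open subset of $\Sigma$. Then $S_1\subset\phi\cdot H^0(\OO(D))$. But $h^0(\OO(D))\le g-1$ because $d\le2g-3$, whereas $\dim S_1\ge g$. So the zeros are fixed, and
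$$h^0(\End_0V\otimes L)\ge\dim S_1=g-1+n.$$

3. Now choose the point as in Lemma \ref{general}. The maps $\ad\phi$ and $\tr(\phi\,\cdot)$ give an exact sequence
$$0\rightarrow\End_0V/\cZ\rightarrow\End_0V\otimes L\rightarrow L^2\rightarrow0,$$
so that
\begin{equation}\label{squeeze}
g-1+n\le h^0(\End_0V\otimes L)\le h^0(L^2).
\end{equation}
If $L^2$ were non-special, $h^0(L^2)$ would be $2n+1-g$, which is too small as $n<2g-2$. Hence Clifford's theorem gives $h^0(L^2)\le n+1$, and $g=2$. Then $d=n=1$ and $h^0(L^2)=2$, so $L^2\cong K$ and $D$ is a Weierstrass point. This holds on a dense subset of $Y$, so $D$ is constant.

Finally $L\cong\OO(D)$ is an odd theta characteristic, and $h^0(\End_0V\otimes L)=2$ by (\ref{squeeze}). The mod $2$ index theorem gives
$$h^0(\End_0V\otimes L)\equiv\deg V+h^0(L)\pmod 2$$
(see \cite[\S3]{Hit5}). So $\deg V$ is odd.
\end{prf}

\section{Genus 2}\label{two}

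It remains to show that the exception occurs. Hitchin \cite{Hit5} identified the part of this locus lying over stable bundles with the cotangent bundle of a del Pezzo surface, a coordinate hyperplane section of the intersection of two quadrics. That description points to a fixed point set, and we verify directly that it is one.

\begin{prp}
Let $g=2$, let $\deg V$ be odd, and let $x$ be a Weierstrass point. Then $\cC_1^0$ has a component on which $D=x$, and every such component is hyperk\"ahler.
\end{prp}
\begin{prf}
After tensoring with a line bundle we may assume that $\det V=\OO(x)$. Here $L=\OO(x)$ and $r\in H^0(K)$. A general $r$ has two simple zeros, both different from $x$. The Higgs bundles with this $r$ and $D=x$ form a connected two-dimensional Prym variety, which is a single orbit of $H^1(\cJ)$. Varying $r$ gives a four-dimensional family in $\cC_1^0$, so components $Y$ with $D=x$ exist. Conversely any such $Y$ has two-dimensional image in $s^2H^0(K)$, so these orbits are dense in it.

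The hyperelliptic involution $\tau$ acts on $\cM$ by pull-back, preserving the hyperk\"ahler structure. It acts trivially on $H^0(K^2)$ and therefore commutes with the Hamiltonian flows. Each of the orbits above contains a point
$$V=\OO(x)\oplus\OO,\qquad\Phi=\begin{pmatrix}0&sr\\ s&0\end{pmatrix}.$$
The entry $s$ spans the one-dimensional space $H^0(K(-x))$, and the product of the two entries is $\tau$-invariant. So $\tau^*(V,\Phi)\cong(V,\Phi)$ by a diagonal isomorphism. Hence $\tau$ fixes the whole orbit, and so fixes $Y$ pointwise.

On the other hand $\tau$ fixes only critical points. At a fixed point it lifts to an involution of $V$ preserving $\Phi$. The induced involution of the odd degree line bundle $\det V$ acts as $-1$ over an odd number of the six Weierstrass points, and so as $+1$ over at least one of them. There it acts on $V$ as a scalar, and on $K$ as $-1$, so $\Phi$ vanishes.

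The components of the fixed point set are thus hyperk\"ahler submanifolds of complex dimension less than $6$, and hence at most $4$. So $Y$ is open in one of them.
\end{prf}

This completes the proof of Theorem \ref{hk}. In particular the restriction to $g>2$ in Hitchin's result on $\cC_1^0$ cannot be removed for individual components.

\end{document}
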